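\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Generalized Beltrami flows on three-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the periodic solutions of the three-dimensional Navier--Stokes equations whose nonlinear term is a gradient, and we prove that every other global solution with zero mean has infinitely many Fourier modes whose decay rate is only linear in the wave number.
\end{abstract}
\maketitle

\section{Introduction}

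On a flat torus $T=\R^3/\Gamma$, the Stokes equations are solved by letting each Fourier mode decay on its own: the coefficient of $e^{ik\cdot x}$ is multiplied by $e^{-|k|^2t}$. The Navier--Stokes equations
\begin{equation}\label{ns}
\partial_tu-\Delta u+B(u,u)=0,\qquad \operatorname{div}u=0,
\end{equation}
couple these modes. Here $B(u,v)$ is the projection of $u\cdot\nabla v$ onto the divergence-free vector fields, and the viscosity has been scaled to $1$.

For some solutions the coupling disappears. A real solution of \eqref{ns} is called a \emph{generalized Beltrami flow} if $B(u,u)=0$ at all times, or equivalently if $\curl(u\times\curl u)=0$. These are the viscous flows for which Kelvin's circulation theorem remains true. They can also be viewed as the steady Euler flows which stay steady under the heat flow.

Four families of periodic examples are classical, the first two going back to Trkal \cite{trkal} and Taylor \cite{taylor}. Given a unit vector $n$ and real numbers $\lambda,\beta$, consider the space of smooth divergence-free fields with zero mean defined by one of the following conditions:
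\begin{enumerate}
\item[(E1)] $\curl u=\lambda u$;
\item[(E2)] $u=n\times\nabla\psi+\beta\psi\, n$, where $\partial_n\psi=0$ and $\Delta\psi=-\lambda\psi$;
\item[(E3)] $u=\zeta\, n$, where $\partial_n\zeta=0$;
\item[(E4)] $u$ is orthogonal to $n$ and depends only on $n\cdot x$.
\end{enumerate}
We call such a space \emph{elementary}. Each elementary space is preserved by the heat flow, and its elements satisfy $B(u,u)=0$.

Determining all generalized Beltrami flows is an old problem in fluid mechanics, for which we refer to \cite{berker,truesdell,wang}. To our knowledge, the classification results available in dimension three all rest on a further assumption, such as axial symmetry \cite{ma} or a prescribed form of the solution. Recent work on trigonometric examples includes \cite{pr} and \cite{tham}. In this paper we solve the problem for periodic flows, with no further assumption.

The closest earlier result is due to Kishimoto and Yoneda \cite{ky}. Extending a two-dimensional theorem of Elgindi, Hu and \v{S}ver\'ak \cite{ehs}, they classified the Euler and Navier--Stokes flows with \emph{finitely many} Fourier modes. Their proof starts from the edges of the convex hull of the set of frequencies. When there are infinitely many modes, this hull can be the whole space. We use instead a Newton polyhedron which records both the frequencies and their \emph{decay rates}
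$$h(k):=\liminf_{t\to\infty}\Big(-\frac1t\log|\hat u(k,t)|\Big),$$
where $\hat u(k,t)$ is the coefficient of $e^{ik\cdot x}$ in $u(t)$ and the value $+\infty$ is allowed. The argument only needs $h$ to grow faster than linearly, so it yields more than the classification. We prove:

\begin{thm}\label{main}
Let $u$ be a smooth real solution of \eqref{ns} on $T\times[0,\infty)$ with zero mean. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $u$ is a generalized Beltrami flow;
\item[(ii)] $h(k)/|k|\to\infty$ as $|k|\to\infty$;
\item[(iii)] there is an elementary space which contains $u(t)$ for all $t$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The smooth generalized Beltrami flows on $T$, on any open time interval, are exactly the fields $U+v$, where $v$ solves the heat equation in an elementary space and $U$ is a constant vector with $U\cdot\nabla v=0$.
\end{cor}

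Solutions with finitely many modes satisfy (ii) trivially, so the periodic Navier--Stokes case of \cite{ky} is contained in Theorem \ref{main}. For every solution not listed in (iii), the theorem gives a constant $C$ such that $h(k)\le C|k|$ for infinitely many $k$. These modes decay far more slowly than viscosity alone would make them decay.

\section{Preliminaries}

All functions and vector fields may be complex-valued, and the dot and cross products are extended bilinearly. We write $[v,w]=v\cdot\nabla w-w\cdot\nabla v$.

\subsection{Fields depending on two variables}
Let $n$ be a unit vector. For trigonometric polynomials with frequencies in $n^\perp$ we set
$$\{f,g\}:=(n\times\nabla f)\cdot\nabla g,\qquad \langle\psi,\zeta\rangle:=n\times\nabla\psi+\zeta\, n.$$
The bracket $\{f,g\}$ has no constant term. A divergence-free field with frequencies in $n^\perp\setminus\{0\}$ equals $\langle\psi,\zeta\rangle$ for unique $\psi,\zeta$ without constant term, and
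\begin{equation}\label{planar}
\curl\langle\psi,\zeta\rangle=\langle-\zeta,\Delta\psi\rangle,\qquad
[\langle\psi,\zeta\rangle,\langle\chi,\xi\rangle]=\big\langle\{\psi,\chi\},\{\psi,\xi\}+\{\zeta,\chi\}\big\rangle.
\end{equation}
In the next two lemmas, $\ell$ is an affine line in $n^\perp$ which does not contain the origin.

\begin{lemma}\label{power}
Let $\mu\in\R$, and let $f,g$ be non-zero trigonometric polynomials with frequencies in $\ell$ and $\mu\ell$ respectively, such that $\{f,g\}=0$. If $\mu=1$, then $g\in\C f$. If $f$ has exactly two frequencies, then $\mu$ is a non-negative integer and $g\in\C f^\mu$.
\end{lemma}

\begin{proof}
Write $\ell=p+\R q$ and use the coordinates $y=p\cdot x$, $z=q\cdot x$. Then $f=e^{iy}F(z)$ and $g=e^{i\mu y}G(z)$ with $F,G$ entire, and the hypothesis reads $FG'=\mu F'G$. This proves the first claim. If $f$ has two frequencies, then $F$ has a simple complex zero, at which the order of $G$ is $\mu$. Hence $\mu\in\Z_{\ge0}$, and $G/F^\mu$ is constant.
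\end{proof}

For linearly independent $k,k'$, let $R_{kk'}$ be the rotation about $k\times k'$ which sends $k/|k|$ to $k'/|k'|$. We say that non-zero complex vectors $a\perp k$ and $a'\perp k'$ are \emph{matched} if $a'\in\C R_{kk'}a$. If $\psi$ has exactly two frequencies $k,k'\in\ell$ and $|k|=|k'|$, then
\begin{equation}\label{matched}
\text{the two coefficients of }\langle\alpha\psi,\beta\psi\rangle\text{ are matched, for all }(\alpha,\beta)\in\C^2\setminus\{0\},
\end{equation}
because $R_{kk'}$ sends $i\alpha\, n\times k+\beta n$ to $i\alpha\, n\times k'+\beta n$.

The ideas of Lemmas \ref{edge} and \ref{holonomy} below come from \cite{ky}. We prove them in the form that we need.

\begin{lemma}\label{edge}
Let $v$ be a divergence-free trigonometric polynomial with frequencies in $\ell$, such that $[v,\curl v]=0$. Let $k\ne k'$ be two of its frequencies. Then the corresponding coefficients are matched. Moreover, either both are multiples of $n$, or $|k|=|k'|$ and $v=\langle\psi,\beta\psi\rangle$, where $\beta\in\C$ and $\psi$ has exactly the frequencies $k,k'$.
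\end{lemma}

\begin{proof}
Write $v=\langle\psi,\zeta\rangle$. The case $\psi=0$ is clear. Otherwise \eqref{planar} gives $\{\psi,\zeta\}=\{\psi,\Delta\psi\}=0$, so $\zeta$ and $\Delta\psi$ are multiples of $\psi$ by Lemma \ref{power}. All frequencies then have the same length, and $\ell$ contains at most two such points. We conclude by \eqref{matched}.
\end{proof}

\subsection{Circular polarization}
For $k\ne0$, the map $a\mapsto ik\times a$ on $k^\perp\otimes\C$ has the eigenvalues $\pm|k|$. Its eigenvectors are called \emph{circular}, of helicity $\pm$. Their real and imaginary parts span $k^\perp$. The rotations $R_{kk'}$ preserve circular vectors and their helicity.

\begin{lemma}\label{holonomy}
Let $K\subset\R^3$ be a centrally symmetric convex polytope with non-empty interior. For each facet, choose an outer normal $k$ and a non-zero vector $a_k\in k^\perp\otimes\C$. If the vectors of adjacent facets are always matched, then all $a_k$ are circular, of the same helicity.
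\end{lemma}

\begin{proof}
The polytope has at least six vertices, and their normal cones divide the unit sphere into convex polygons. One of these polygons has area $0<\theta\le 2\pi/3$. The rotations $R_{kk'}$ realize the parallel transport along its sides. By the Gauss--Bonnet formula, their composition around the polygon rotates $k^\perp$ by the angle $\pm\theta$. The vector $a_k$ is an eigenvector of this rotation, so it is circular. The claim follows since the adjacency graph of the facets is connected.
\end{proof}

\subsection{Formal series}
A \emph{term} is an expression $p(t)e^{-\sigma t+ik\cdot x}$, where $p$ is a non-zero polynomial with scalar or vector values, $\sigma\in\R$, and $e^{ik\cdot x}$ is $\Gamma$-periodic. We call $(k,\sigma)$ its \emph{exponent} and $k$ its frequency. A \emph{series} is a formal sum of terms with distinct exponents, only finitely many of which satisfy $\sigma\le N$ for any given $N$.

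\begin{defn}
A series is \emph{rapid} if, for every $C$, only finitely many of its exponents satisfy $\sigma\le C(|k|+1)$. A \emph{formal solution} is a real divergence-free series $v$ whose exponents all satisfy $k\ne0$ and $\sigma>0$, and such that
\begin{equation}\label{vort}
(\partial_t-\Delta)\curl v+[v,\curl v]=0.
\end{equation}
\end{defn}

Rapid series are closed under sums, products and differentiation. For a rapid series $f$ and $c\in\R^3$, we define
$$\varphi_f(c):=\max\{c\cdot k-\sigma \mid (k,\sigma)\text{ is an exponent of }f\},$$
with $\varphi_0=-\infty$, and we denote by $f_c$ the finite sum of the terms which attain the maximum. This is the usual notion of initial form, see e.g.\ \cite{ms}. If $f\ne0$, then $\varphi_f$ is convex, and on every bounded set it is the maximum of finitely many affine functions.

The terms of $[v,w]$ with $c\cdot k-\sigma=\varphi_v(c)+\varphi_w(c)$ add up to $[v_c,w_c]$. Consequently
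\begin{equation}\label{initial}
\varphi_{[v,w]}(c)<\varphi_v(c)+\varphi_w(c)\quad\Longrightarrow\quad[v_c,w_c]=0,
\end{equation}
and the same holds for the bracket $\{\cdot,\cdot\}$.

\subsection{Long-time behaviour}
In this subsection $u$ is a solution as in Theorem \ref{main}, and the symbol $O$ refers to all Sobolev norms as $t\to\infty$. We use the standard fact that $u=O(e^{-\varepsilon t})$ for some $\varepsilon>0$, which follows from the decay of the energy and from parabolic regularity for small solutions.

The next expansion is due to Foias and Saut \cite{fs87}. We recall the argument because our lattice is arbitrary. No convergence is claimed or needed.

\begin{lemma}\label{expansion}
There is a formal solution $\tilde u$ such that, for every $N$, the field $u$ differs from the sum of the terms of $\tilde u$ with $\sigma\le N$ by $O(e^{-Nt})$. In particular, $h(k)$ is the least $\sigma$ for which $(k,\sigma)$ is an exponent of $\tilde u$, and $h(k)=\infty$ if there is none.
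\end{lemma}

\begin{proof}
Assume that $u-v=O(e^{-Nt})$ for a finite sum of terms $v$ and some $N\ge\varepsilon$. This holds for $N=\varepsilon$ and $v=0$. Then $B(u,u)-B(v,v)=O(e^{-(N+\varepsilon)t})$. Choose a finite sum of terms $v'$ with $(\partial_t-\Delta)v'=-B(v,v)$, so that
$$(\partial_t-\Delta)(u-v')=O(e^{-(N+\varepsilon)t}).$$
By Duhamel's formula, $u-v'$ is a finite sum of terms $a_ke^{-|k|^2t+ik\cdot x}$ with $|k|^2<N+\varepsilon$, up to an error $O(te^{-(N+\varepsilon)t})$. After adding these terms to $v'$, we obtain the assumption with $N+\varepsilon/2$ in place of $N$.

A finite sum of terms which is $O(e^{-Nt})$ has no exponent with $\sigma<N$. The successive approximations therefore stabilize and define a series $\tilde u$. It is real, divergence-free and has no zero frequency, because $u$ has these properties. The equation for $v'$ shows that $\tilde u$ satisfies \eqref{ns} formally, and \eqref{vort} follows by taking the curl.
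\end{proof}

Every elementary space $E$ is described by conditions $\hat u(k)\in E_k$, for certain subspaces $E_k\subset\C^3$. We say that a series \emph{belongs to} $E$ if its terms of frequency $k$ take values in $E_k$, for all $k$.

\begin{lemma}\label{transfer}
If $\tilde u$ belongs to an elementary space $E$, then $u(t)\in E$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We use the Dirichlet quotient, as in \cite{bt,fs84}. The $L^2$-orthogonal projection $\Pi$ onto $E$ commutes with $\Delta$. The field $y:=u-\Pi u$ decays faster than every exponential. Since $B(\Pi u,\Pi u)=0$, we have
$$F:=\partial_ty-\Delta y=-(1-\Pi)\big(B(u,y)+B(y,\Pi u)\big).$$
In $L^2$ norms this gives $\|F\|\le\eta\|\nabla y\|$, where $\eta=C\|u\|_{H^3}$ is bounded and square integrable in time.

Suppose that $y(t_1)\ne0$. As long as $y\ne0$, set $Q:=\|\nabla y\|^2/\|y\|^2$ and $z:=-\Delta y-Qy$. Then
$$Q'=\frac{2}{\|y\|^2}\big((F,z)_{L^2}-\|z\|^2\big)\le\tfrac12\eta^2Q,\qquad(\log\|y\|)'\ge-Q-\eta\sqrt Q.$$
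Thus $Q$ stays bounded, and $\|y(t)\|\ge\|y(t_1)\|e^{-C(t-t_1)}$ for all $t\ge t_1$. This is a contradiction.
\end{proof}

\section{Main Result}

We are going to show that every rapid formal solution belongs to an elementary space. Most of the work is contained in the first lemma, which treats three-dimensional and planar flows together.

\begin{lemma}\label{key}
Let $v$ be a rapid formal solution and let $V$ be the span of its frequencies. Assume that either
\begin{enumerate}
\item[a)] $V=\R^3$, in which case we set $D:=\curl$, or
\item[b)] $V$ is a plane and $v$ is tangent to $V$, in which case we set $D:=-\Delta$.
\end{enumerate}
Then $Dv=\lambda v$ for some $\lambda\in\R$.
\end{lemma}

\begin{proof}
For each of the countably many eigenvalues $\lambda$ of $D$ on $T$, put $w^\lambda:=Dv-\lambda v$. The exponents of $w^\lambda$ are among those of $v$, so
\begin{equation}\label{below}
\varphi_{w^\lambda}\le\varphi_v.
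\end{equation}
We have $[v,w^\lambda]=[v,Dv]=(\Delta-\partial_t)Dv$. In case a) this is \eqref{vort}, and in case b) it follows from \eqref{vort} and \eqref{planar}. Hence $\varphi_{[v,w^\lambda]}\le\varphi_v$, and \eqref{initial} shows that for $w=w^\lambda$,
\begin{equation}\label{commute}
\varphi_w(c)>0\quad\Longrightarrow\quad[v_c,w_c]=0.
\end{equation}
Since $v$ and $\curl v$ have the same exponents, we obtain in the same way
\begin{equation}\label{euler}
\varphi_v(c)>0\quad\Longrightarrow\quad[v_c,\curl v_c]=0.
\end{equation}
We fix a time $t_0$ at which no term of $v$ or of any $w^\lambda$ vanishes. All terms and initial forms will be evaluated at $t_0$, so that they become trigonometric polynomials.

From now on $c$ ranges over $V$. Let $\cH$ be the countable family of the hyperplanes
$$\{c\in V\mid c\cdot k-\sigma=c\cdot k'-\sigma'\},$$
where $(k,\sigma)$ and $(k',\sigma')$ are exponents of $v$ with $k\ne k'$. Let $f$ be $v$ or a non-zero $w^\lambda$. If $c$ lies on no member of $\cH$, then $f_c$ is a single term. If $c$ lies on exactly one member, then the frequencies of $f_c$ lie on a line orthogonal to it.

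For $r>0$, consider the convex set $K_r:=\{c\in V\mid\varphi_v(c)\le r\}$. It contains the origin in its interior. It is centrally symmetric because $v$ is real, and bounded because the frequencies span $V$. It is therefore a polytope, and each of its facets lies in a hyperplane $P_r(k,\sigma):=\{c\cdot k-\sigma=r\}$, for some exponent $(k,\sigma)$ of $v$.

We call $r$ \emph{regular} if no $P_r(k,\sigma)$ belongs to $\cH$, and if no intersection $P_r(k,\sigma)\cap P_r(k',\sigma')$, with $k,k'$ linearly independent, is contained in two distinct members of $\cH$. These affine subspaces move with $r$, so only countably many values are not regular.

Let $r$ be regular. Each facet of $K_r$ then corresponds to a unique term of $v$, which we write as $a_ke^{ik\cdot x}$, and $k$ is an outer normal of the facet. If the facets of $k$ and $k'$ are adjacent, then $k,k'$ are linearly independent, and the common face contains a point lying on exactly one member of $\cH$. We call it a \emph{junction} of the two facets. At a junction $c$, the frequencies of $v_c$ include $k$ and $k'$ and lie on the line $\ell$ through these two points.

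\medskip
{\bf Step 1.} \emph{For regular $r$, the terms $a_ke^{ik\cdot x}$ of all facets of $K_r$ are eigenvectors of $D$ with the same eigenvalue $\lambda(r)$. At every junction, $v_c=\langle\psi,\beta\psi\rangle$, where $\psi$ has exactly two frequencies.}

By \eqref{euler}, Lemma \ref{edge} applies to $v_c$ at every junction, with $n$ normal to $k$ and $k'$. In case a), Lemma \ref{holonomy} then shows that all $a_k$ are circular, of the same helicity. In case b), they are tangent to $V$. In both cases $a_k$ is not a multiple of $n$, so the second alternative of Lemma \ref{edge} holds. In particular $|k|=|k'|$ for adjacent facets, hence for all facets, and the claim follows.

\medskip
{\bf Step 2.} \emph{Let $r$ be regular and $w:=w^{\lambda(r)}$. Assume that $\varphi_w$ is positive at some point of $\partial K_r$. Then there is an integer $\mu\ge2$ such that, on the facet of each $k$, the maximum $\varphi_w$ is attained by a term of frequency $\mu k$.}

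Let $c$ be a point of the facet of $k$ which lies on no member of $\cH$ and satisfies $\varphi_w(c)>0$. Write $w_c=be^{il\cdot x}$. By \eqref{commute},
$$(a_k\cdot l)\,b=(b\cdot k)\,a_k.$$
If $a_k\cdot l\ne0$, then $b$ is proportional to $a_k$, which contradicts $b\cdot l=0$. So $a_k\cdot l=0$. In both cases a) and b), this forces $l\in\R k$.

Near $c$, the function $\varphi_w$ has gradient $l$ and is thus constant along the facet. The points lying on no member of $\cH$ are dense in each facet, and $\varphi_w$ is continuous and piecewise affine. Hence $\varphi_w$ is locally constant on the part of $\partial K_r$ where it is positive. As $\partial K_r$ is connected, $\varphi_w$ is a positive constant on all of it. It follows that for each facet there is a term $b_ke^{i\mu_kk\cdot x}$ of $w$, with $\mu_k\ne0$, which attains the maximum on the whole facet.

Now let $c$ be a junction of the facets of $k$ and $k'$. The frequencies of $w_c$ include $\mu_kk$ and $\mu_{k'}k'$ and lie on a line parallel to $k-k'$. Therefore $\mu_k=\mu_{k'}$. This number $\mu$ is the same for all facets, and the frequencies of $w_c$ lie in $\mu\ell$. Write $v_c=\langle\psi,\beta\psi\rangle$ and $w_c=\langle\chi,\xi\rangle$. From \eqref{commute} and \eqref{planar} we get $\{\psi,\chi\}=\{\psi,\xi\}=0$. By Lemma \ref{power}, $\mu$ is a positive integer and $\chi,\xi\in\C\psi^\mu$.

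It remains to exclude $\mu=1$. In case b), the series $w$ has no frequency with $|k|^2=\lambda(r)$, so this value is impossible. In case a), suppose that $\mu=1$. The term $b_ke^{ik\cdot x}$ lies in the image of $\curl-\lambda(r)$, so $b_k$ is circular, of helicity opposite to that of $a_k$. Thus $a_k+b_k$ is non-zero and not circular. On the other hand, \eqref{matched} applies to $v_c+w_c$ at every junction, so the vectors $a_k+b_k$ of adjacent facets are matched. This contradicts Lemma \ref{holonomy}.

\medskip
{\bf Step 3.} We compare Step 2 with the inequality \eqref{below} along a ray. Choose $c\in V\setminus\{0\}$ such that the line $\R c$ is contained in no member of $\cH$, and set
$$f(s):=\varphi_v(sc),\qquad g_\lambda(s):=\varphi_{w^\lambda}(sc),\qquad s\ge0.$$
The function $f$ is convex and piecewise affine, with $f(0)<0$ and $f(s)\to\infty$. In particular it is strictly increasing where it is positive. Each affine piece of $f$ comes from a single term of $v$. By Step 1, $\lambda(f(s))$ takes a single value on each piece within $\{f>0\}$.

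For all but countably many $s$ with $f(s)>0$, the value $f(s)$ is regular and $sc$ lies on no member of $\cH$. For such $s$, Step 2 gives
\begin{equation}\label{slope}
g_\lambda'(s)\ge2f'(s)>0\qquad\text{if }\lambda=\lambda(f(s))\text{ and }g_\lambda(s)>0.
\end{equation}

Suppose that the eigenvalue changes from $\lambda'$ to $\lambda\ne\lambda'$ at a break point $s_0$ with $f(s_0)>0$. The term of $v$ which defines $f$ just before $s_0$ is not annihilated by $D-\lambda$. Hence $g_\lambda(s_0)=f(s_0)$. By \eqref{slope} we then have $g_\lambda>f$ just after $s_0$, contrary to \eqref{below}. Since the ray meets every $\partial K_r$, we conclude that $\lambda(r)$ equals a constant $\lambda$ for all regular $r$.

Finally, suppose that $w^\lambda\ne0$. We may choose $c$ as above with $c\cdot l>0$ for some frequency $l$ of $w^\lambda$. Then $g_\lambda(s)>0$ for large $s$, and \eqref{slope} gives $g_\lambda-f\to\infty$. This again contradicts \eqref{below}, so $w^\lambda=0$.
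\end{proof}

For flows depending on two variables, the third component of the velocity is transported by the first two. The second lemma determines this component.

\begin{lemma}\label{scalar}
Let $\psi=e^{-\lambda t}\Psi$, where $\Psi$ is a real function on $T$ with $\Delta\Psi=-\lambda\Psi$ whose frequencies span $n^\perp$. Let $\zeta$ be a rapid scalar series with frequencies in $n^\perp\setminus\{0\}$, such that
\begin{equation}\label{transport}
\{\psi,\zeta\}=(\Delta-\partial_t)\zeta.
\end{equation}
Then $\zeta\in\C\psi$.
\end{lemma}

\begin{proof}
Let $k_1,\dots,k_J$ be the frequencies of $\psi$ in counterclockwise order, with indices modulo $J$, and let $A_j$ be the corresponding terms. We denote by $\theta_j\in(0,\pi)$ the angle from $k_j$ to $k_{j+1}$, and we put $S_j:=A_j+A_{j+1}$.

The series $\psi$ itself solves \eqref{transport}. After subtracting a multiple of it from $\zeta$, we may assume that the polynomial attached to the exponent $(k_1,\lambda)$ in $\zeta$ vanishes at $t=0$. We suppose that $\zeta\ne0$ and derive a contradiction.

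Let $\|\cdot\|$ be the norm on $n^\perp$ whose unit ball is the polygon with vertices $k_j$. Given $r>0$, define the \emph{weight} of a term of exponent $(k,\sigma)$ as $(\lambda+r)\|k\|-\sigma$, and let $\wt f$ be the largest weight in a rapid series $f$. All terms of $\psi$ have weight $r$. Avoiding countably many values, we choose $r$ so that the terms of $\zeta$ of largest weight all have the same $\|k\|$.

For $m\ge\wt f$ and $q\ge0$, let $f^j_{m,q}$ be the sum of the terms of $f$ of weight $m$ whose frequency lies on the segment $q[k_j,k_{j+1}]$. Then
\begin{equation}\label{graded}
\{\psi,f\}^j_{m+r,q+1}=\{S_j,f^j_{m,q}\}.
\end{equation}
Indeed, define $c_j\in n^\perp$ by $c_j\cdot k_j=c_j\cdot k_{j+1}=\lambda+r$. We have $c_j\cdot k\le(\lambda+r)\|k\|$, with equality exactly on the cone spanned by $k_j$ and $k_{j+1}$. A pair of terms of $\psi$ and $f$ can therefore contribute to the left-hand side only if the values of $c_j\cdot k-\sigma$ on them are $r$ and $m$ respectively, which gives \eqref{graded}.

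Let $f\ne0$ be a rapid series with $\wt f=m$ and $\wt\{\psi,f\}<m+r$. By \eqref{graded} and Lemma \ref{power},
\begin{equation}\label{top}
f^j_{m,q}=g_q(t)\,S_j^q,\qquad\text{where }g_q=0\text{ unless }q\in\Z_{\ge0}.
\end{equation}
The function $g_q$ does not depend on $j$, as one sees by comparing the terms of frequency $qk_{j+1}$ for the indices $j$ and $j+1$. In particular, such an $f$ has a term of largest weight with frequency in $\Z_{\ge0}k_1$.

From now on let $m:=\wt\zeta$. By \eqref{transport} we have $\wt\{\psi,\zeta\}\le m$, so \eqref{top} applies to $\zeta$. We obtain an integer $q\ge1$ and a function $g\not\equiv0$ such that $\zeta^j_{m,q}=g(t)S_j^q$ for all $j$.

Next we remove the leading part of $\zeta$. For $p\in\Z_{\ge0}$, the series $\psi^p$ contains the term $A_1^p$, and all its frequencies have norm at most $p$. Only finitely many terms of $\zeta$ have weight greater than $m-r$. By descending induction on $p$, we can therefore subtract from $\zeta$ finitely many series $G_p(t)\psi^p$, with exponential polynomials $G_p$, so that the remainder $\zeta_1$ has no term of weight greater than $m-r$ with frequency in $\Z_{\ge0}k_1$.

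We have $\{\psi,\zeta_1\}=\{\psi,\zeta\}$. If $\wt\zeta_1>m-r$, then \eqref{top} applies to $\zeta_1$ and produces a term of the kind just removed. Hence $\wt\zeta_1\le m-r$. Equations \eqref{transport} and \eqref{graded} now give
\begin{equation}\label{second}
\{S_j,\Phi_j\}=(\Delta-\partial_t)(gS_j^q),\qquad\text{where }\Phi_j:=(\zeta_1)^j_{m-r,q-1}.
\end{equation}

If $q=1$, then $\Phi_j$ does not depend on $x$, so \eqref{second} says that $g$ is a non-zero constant. This contradicts our normalization of $\zeta$. Thus $q\ge2$.

Put $X:=A_j$ and $Y:=A_{j+1}$. After fixing logarithms of $X$ and $Y$, we can write $\Phi_j$ as a finite sum $\Phi_j(X,Y)$ of expressions $\gamma(t)X^aY^{q-1-a}$, with real $a\in[0,q-1]$. Using
$$\{X,Y\}=-\lambda\sin\theta_j\,XY,\qquad \nabla S_j\cdot\nabla S_j=-\lambda S_j^2+2\lambda(1-\cos\theta_j)XY$$
and $(\Delta-\partial_t)S_j=0$, we rewrite \eqref{second} as
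\begin{align*}
\lambda\sin\theta_j\,XY(\partial_X-\partial_Y)\Phi_j={}&-\big(g'+\lambda q(q-1)g\big)(X+Y)^q\\
&+2\lambda q(q-1)g\,(1-\cos\theta_j)\,XY(X+Y)^{q-2}.
\end{align*}
Distinct monomials in $X,Y$ have distinct frequencies, so this identity also holds when $X,Y$ are regarded as independent positive variables. The monomial $X^q$ does not occur on the left, whence $g'+\lambda q(q-1)g=0$. What remains is
$$(\partial_X-\partial_Y)\Phi_j=2q(q-1)g\tan(\theta_j/2)\,(X+Y)^{q-2}.$$

Let $\gamma_j(t)A_j^{q-1}$ be the part of $\zeta_1$ of weight $m-r$ and frequency $(q-1)k_j$. Then $\Phi_j(1,0)=\gamma_j$ and $\Phi_j(0,1)=\gamma_{j+1}$. Integration along the segment $X+Y=1$ yields
$$\gamma_j-\gamma_{j+1}=2q(q-1)g\tan(\theta_j/2).$$
The left-hand sides add up to zero, whereas $\sum_j\tan(\theta_j/2)>0$. So $g\equiv0$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
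We have already noted that (iii) implies (i). If (i) holds, then $u$ solves the heat equation. Hence $h(k)\ge|k|^2$, and (ii) follows.

Assume (ii), and let $\tilde u$ be the formal solution given by Lemma \ref{expansion}. An exponent with $\sigma\le C(|k|+1)$ satisfies $h(k)\le C(|k|+1)$, which leaves finitely many $k$. Thus $\tilde u$ is rapid. By Lemma \ref{transfer}, it suffices to show that $\tilde u$ belongs to an elementary space.

If the frequencies of $\tilde u$ span $\R^3$, then Lemma \ref{key} a) gives (E1). Otherwise they lie in a plane $n^\perp$, and $\tilde u=\langle\psi,\zeta\rangle$ for real rapid series $\psi,\zeta$. By \eqref{planar}, equation \eqref{vort} is equivalent to
\begin{equation}\label{split}
(\partial_t-\Delta)\Delta\psi+\{\psi,\Delta\psi\}=0,\qquad(\partial_t-\Delta)\zeta+\{\psi,\zeta\}=0.
\end{equation}
There are three possibilities for the span of the frequencies of $\psi$.

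\smallskip
{\bf Case 1.} The span is $n^\perp$. By \eqref{split}, $\langle\psi,0\rangle$ is a formal solution, so Lemma \ref{key} b) gives $\Delta\psi=-\lambda\psi$. The first equation in \eqref{split} becomes $\partial_t\psi=-\lambda\psi$. Lemma \ref{scalar} then shows that $\zeta=\beta\psi$, and $\beta$ is real since $\psi$ and $\zeta$ are. This is (E2).

\smallskip
{\bf Case 2.} The span is a line $\R k_0$. We claim that all frequencies of $\zeta$ lie on this line, which gives (E4). We may assume that $\zeta\ne0$. The function $\varphi_\psi$ is positive on a half-plane $\{c\in n^\perp\mid c\cdot k_0>C\}$. There we have $\{\psi_c,\zeta_c\}=0$, by \eqref{initial} and \eqref{split}. Outside countably many lines, both $\psi_c$ and $\zeta_c$ are single terms, and their frequencies must then be proportional. Hence $\varphi_\zeta$ is constant on each line of the half-plane orthogonal to $k_0$. A frequency of $\zeta$ outside $\R k_0$ would make $\varphi_\zeta$ unbounded on these lines, so the claim is proved.

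\smallskip
{\bf Case 3.} The span is zero, that is, $\psi=0$. This is (E3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The fields in the statement are clearly generalized Beltrami flows. Conversely, let $u$ be such a flow, on an interval which we may assume to contain $0$. It solves the heat equation, and we extend it to all later times by the heat flow. Since $B(u,u)$ is analytic in $t$, it still vanishes.

Write $u=U+v$, where $U$ is the mean of $u$, and put $y:=U\cdot\nabla v$. Differentiating the equation $y+B(v,v)=0$ in the direction of $U$, we get
$$U\cdot\nabla y=-B(v,y)-B(y,v).$$
Suppose that $y\ne0$, and let $N$ be the least value of $|k|^2$ among its frequencies. All these frequencies satisfy $U\cdot k\ne0$, so the $L^2$ norm of the left-hand side is at least a positive multiple of $e^{-Nt}$. The right-hand side is $o(e^{-Nt})$, a contradiction.

Hence $U\cdot\nabla v=0$ and $B(v,v)=0$. By Theorem \ref{main}, $v(t)$ lies in an elementary space for $t\ge0$. The same holds at earlier times, since the heat flow only rescales each Fourier coefficient.
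\end{proof}

The linear growth in Theorem \ref{main} is the exact order of magnitude. Each exponent $(k,\sigma)$ of $\tilde u$ either satisfies $\sigma=|k|^2$ or is the sum of two exponents. By induction on $\sigma$ we get $h(k)\ge\kappa|k|$, where $\kappa$ is the length of the shortest non-zero frequency of $T$. Every solution outside the elementary spaces therefore satisfies
$$\kappa\le\liminf_{|k|\to\infty}\frac{h(k)}{|k|}<\infty.$$
Our proof relies on the discreteness of the set of frequencies, and it does not settle the classification of non-periodic generalized Beltrami flows in $\R^3$.

\end{document}
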